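# Stochastic Projective Clustering and Fitting $k$ Flats under Any Monotone Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li gave polynomial time approximation schemes for the stochastic $k$-center and $j$-flat-center problems in fixed dimension. We study the common generalization of the two problems: find $k$ flats of dimension $j$ that minimize the expected maximum distance from a random point set. We give a deterministic $(1+\varepsilon)$-approximation that runs in near-linear time for fixed $j,k,\varepsilon$. The dimension is arbitrary, and the points may be correlated. This follows from a more general theorem. For *every* monotone norm of the vector of distances, given by a subgradient oracle, projective clustering can be approximated within $1+\varepsilon$ in time $h(j,k,\varepsilon)\,n^{1+o(1)}d$ with $h(j,k,\varepsilon)\,n^{o(1)}$ oracle calls. Parameterized approximation schemes for general norms were previously known for point centers. Our function $h$ is doubly exponential. Under the Exponential Time Hypothesis a doubly exponential dependence is necessary, already for lines in the plane.

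## 1 Introduction

Fitting a few low-dimensional flats to a point set is a basic way to summarize geometric data. When the data are uncertain, the flats must be chosen before we learn which points are present, and a natural goal is to make the worst realized error small in expectation. This objective is neither a sum nor a maximum over the points, so algorithms for the classical objectives do not apply to it directly. It is, however, a norm of the vector of distances, and we show that this property is enough. We begin with the models and the problems.

**Stochastic Geometry Models:** The input lists $n$ possible positions $p_1,\dots,p_n\in\mathbb R^d$, with repetitions allowed. A realization is a random subset $P\subseteq[n]$.

1. *Existential model.* Each index belongs to $P$ independently, with a given probability.
2. *Locational model.* The indices are partitioned into nodes. Each node independently contributes at most one of its indices, according to a given distribution.
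3. *Scenario model.* The indices are partitioned into scenarios, and $P$ is one scenario, drawn from a given distribution. Any explicitly listed joint distribution has this form.

**Stochastic Projective Clustering:** A *solution* $F$ is a union of $k$ affine subspaces (flats) of dimension at most $j$. Its distance vector is $\mathbf d(F)=(\mathrm d(p_i,F))_{i\in[n]}$, where $\mathrm d$ is the Euclidean distance.

**Definition 1.** The stochastic $(j,k)$-projective clustering problem asks for a solution $F$ minimizing $\mathbb E_P[\max_{i\in P}\mathrm d(p_i,F)]$. An empty maximum is $0$.

The case $j=0$ is stochastic $k$-center, and the case $k=1$ is stochastic $j$-flat-center.

**Norm Projective Clustering:** A norm $f$ is *monotone* if $f(z)\le f(z')$ whenever $0\le z\le z'$. We also allow seminorms.

**Definition 2.** Given a monotone norm $f$ on $\mathbb R^n$, the norm $(j,k)$-projective clustering problem asks for a solution $F$ minimizing the cost $f(\mathbf d(F))$. The optimal cost is denoted by $\mathrm{OPT}$.

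This includes Definition 1 (see Lemma 6). It also includes the $\ell_z$ objectives, the priority, top-$\ell$ and ordered objectives, and the *socially fair* objective, which is the maximum over given groups of a weighted sum of distances.

### 1.1 Previous Results and Our Contributions

**Norm Projective Clustering:** For $j=0$, Abbasi et al. [1] gave a randomized $(1+\varepsilon)$-approximation for every monotone norm in time $2^{\tilde O(k)\mathrm{poly}(1/\varepsilon)}\mathrm{poly}(n,d)$. For general $j$ and $k$, the schemes in the literature are tied to particular objectives. For the $\ell_z$ norms they take time $d\,n^{\mathrm{poly}(j,k,1/\varepsilon)}$ [8, 13, 19], or they assume integer coordinates of bounded magnitude [9, 22]. Small coresets do not exist even for two planes in $\mathbb R^3$ [12]. Bentert et al. [4] raise the question of fixed-parameter approximability for $f=\ell_2$.

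Our main result covers all monotone norms. Here $T_f$ is the time needed to compute a subgradient of $f$; the precise model is given in Section 2.

**Theorem 3.** *There is a deterministic $(1+\varepsilon)$-approximation algorithm for norm $(j,k)$-projective clustering in $\mathbb R^d$ with running time*
$$2^{2^{\mathrm{poly}(j,k,1/\varepsilon)}}\cdot(\log n)^{\mathrm{poly}(j,k,1/\varepsilon)}\cdot(nd+T_f).$$

Since $(\log n)^a\le 2^{a^2}2^{(\log\log n)^2}$, this is at most $2^{2^{\mathrm{poly}(j,k,1/\varepsilon)}}n^{o(1)}(nd+T_f)$, where the $o(1)$ term does not depend on the parameters.

**Stochastic Projective Clustering:** Huang and Li [14] obtained a PTAS for $j=0$ and a PTAS for $k=1$. Both require fixed $d$ and apply to the two independent models. Their $k$-center algorithm for the existential model takes time $n^{O(\varepsilon^{-(2d+2)}dk^5)}$. Gelten, Monemizadeh, Müller and Munteanu [11] recently gave a randomized near-linear time scheme for $j=0$ and independent points in any dimension. We know of no earlier scheme for $j\ge1$ and $k\ge2$.

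**Corollary 4.** *For fixed $j,k,\varepsilon$, stochastic $(j,k)$-projective clustering has a deterministic $(1+\varepsilon)$-approximation in time $nd\cdot\mathrm{polylog}\,n$, in each of the three models and for arbitrary $d$.*

**Lower Bounds:** For $j=0$, the algorithms of [1, 11] are singly exponential in the parameters, which is better than Theorem 3. Our second theorem shows that this cannot extend to flats.

**Theorem 5.** *Assume the Exponential Time Hypothesis (ETH) [15]. On rational inputs $I$ of bit length $|I|$, neither of the following tasks can be solved in time $2^{2^{o(k)}}|I|^{O(1)}$.*

*(a) For $d=2$, $j=1$ and a socially fair objective, distinguish $\mathrm{OPT}\le1$ from $\mathrm{OPT}>1+\frac1{4k}$.*

*(b) For $d=2k$, $j=d-1$ and $f=\ell_\infty$, distinguish $\mathrm{OPT}\le1$ from $\mathrm{OPT}>2^n$.*

Part (b) applies to Definition 1 with all points present. Theorem 3 counts arithmetic operations, whereas Theorem 5 concerns Turing machines. We do not determine the best polynomial in the top exponent.

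**Our techniques:** The algorithm does not build a coreset. It builds *partial solutions*, each of which ignores some points and is near-optimal on the rest.

The main step (Lemma 12) merges partial solutions that are described by a bounded number of real parameters. Suppose that every point is ignored by only a small fraction of them. Then there is one solution, still with $k$ flats, whose cost on all points is nearly as small as theirs. It depends neither on the points nor on the norm. The proof uses a Helly-type lemma for unions of slabs. We obtain $O(\log n)$ suitable partial solutions by iterative reweighting, as in Clarkson's algorithm [7].

The resulting low-dimensional algorithm also returns a short list of subgradients that certifies the quality of its answer. We use this list to remove the dependence on $d$. We solve the problem inside a small subspace. If the answer is not globally near-optimal, then one subgradient in the list reveals new directions that are correlated with the optimal flats, and we add them to the subspace. This can happen only boundedly often. Subgradients are also used as witnesses in [1], and growing a subspace adaptively is a familiar idea for sum objectives [8, 20].

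### 1.2 Other Related Work

The probabilistic smallest enclosing ball was studied by Munteanu, Sohler and Feldman [18], and in high dimension by Krivošija and Munteanu [16]. Socially fair versions of subspace clustering and low-rank approximation appear in [23] and [21].

Gao, Langberg and Schulman [10] conjectured an approximate Helly theorem for unions of $k$ convex sets; see [3, Conjecture 3.6]. Lemma 9 below is the case of slabs, which we prove because we need it with an explicit bound. The proof adapts the coreset construction of Edwards and Varadarajan [9], and it combines nets with duality in the manner of Alon and Kleitman [2].

## 2 Preliminaries

**Norms and the model of computation.** On the nonnegative orthant, a monotone norm has the form $f(z)=\max_{w\in\Omega}\langle w,z\rangle$ for a compact set $\Omega\subset\mathbb R^n_{\ge0}$. The oracle returns a maximizer $w\in\Omega$ for a given $z\ge0$ in time $T_f$.

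We assume that the numbers $a_i=f(e_i)$ are given; otherwise they cost $n$ further oracle calls. Coordinates with $a_i=0$ do not affect $f$ and are deleted. We have
$$\max_i a_iz_i\le f(z)\le\sum_i a_iz_i,\qquad\text{and}\qquad w_i\le a_i\ \text{ for all }w\in\Omega.\tag{1}$$
For $Z\subseteq[n]$, let $z_{-Z}$ be $z$ with the coordinates in $Z$ set to zero.

We use the real RAM with square roots and, as is customary in subspace approximation, exact singular value decompositions. We assume $n\ge4$ and $\varepsilon\le1$. Logarithms are binary.

**Lemma 6.** *For any random set $P$, the function $f(z)=\mathbb E[\max_{i\in P}z_i]$ has the above form. In the three models, $T_f=O(n\log n)$.*

*Proof.* For an ordering of $[n]$, let $w_i$ be the probability that $i$ is the first element of $P$. Then $\langle w,z\rangle\le f(z)$, with equality if the ordering sorts $z$ in nonincreasing order. Let $\Omega$ consist of these vectors. After sorting, $w$ is computed in one sweep. In the locational model, the sweep keeps for each node the probability that none of its swept indices is present, and it maintains products of these numbers in a balanced tree. $\square$

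Here $a_i=\Pr[i\in P]$ is part of the input, so Corollary 4 follows from Theorem 3.

**Nets.** Any $s$ affine functions on $\mathbb R^m$ realize at most $(3s)^m$ sign vectors. An *$\eta$-net* for a probability distribution and a family of ranges is a set that meets every range of measure greater than $\eta$. The sign-vector bound gives the following form of two standard theorems.

**Lemma 7** ([6], [5])**.** *Let each element of a finite set $E$ carry $t$ affine functions on $\mathbb R^m$. For $x\in\mathbb R^m$, let $R_x\subseteq E$ be a range in which the membership of an element depends only on the signs of its functions at $x$. Every distribution on $E$ has an $\eta$-net of size at most $c_0(mt/\eta)^2$, where $c_0$ is an absolute constant. For $t=2$, a net of size $(2m/\eta)^{O(1)}$ can be found deterministically in time $|E|(2m/\eta)^{\mathrm{poly}(m)}$.*

**Slabs and clauses.**

**Definition 8.** A *slab* $\sigma=(g,r)$ consists of an affine function $g$ and a number $r\ge0$, and stands for the set $\{x:|g(x)|\le r\}$. Its *$\lambda$-expansion* is $\lambda\sigma=(g,\lambda r)$. A *$k$-clause* is a list of $k$ slabs. A point *satisfies* the clause if it lies in one of them. Clauses and families of clauses are expanded slab by slab.

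**Lemma 9.** *There is an integer $H(m,k,\varepsilon)$ with $\log H(m,k,\varepsilon)\le(2m)^{O(km)}\log(2/\varepsilon)$ such that the following holds. Let $\mathcal C$ be a finite family of $k$-clauses in $\mathbb R^m$. If every subfamily of at most $H(m,k,\varepsilon)$ clauses is satisfied by some point, then $(1+\varepsilon)\mathcal C$ is satisfied by some point.*

The proof is in Appendix A.

## 3 Problems with a Bounded Number of Parameters

In this section we solve an abstract problem in $\mathbb R^m$. Section 4 reduces projective clustering to it.

**Definition 10.** An *affine instance* consists of a monotone norm $f$ and costs
$$\varphi_i(x)=\min_{l\in[k]}\ \max_{g\in G_{il}}|g(x)|\qquad(i\in[n],\ x\in\mathbb R^m).$$
The $G_{il}$ are nonempty sets of affine functions with $\sum_l|G_{il}|\le b$ for each $i$. The goal is to minimize $f(\varphi(x))$.

**Theorem 11.** *Given an affine instance, one can compute a point $x^*$ and a list $\mathcal W\subseteq\Omega$ such that, for every $x^\circ\in\mathbb R^m$,*
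$$f(\varphi(x^*))\le\max_{w\in\mathcal W}\langle w,\varphi(x^\circ)\rangle+\varepsilon f(\varphi(x^\circ)).$$
*With $\Psi=2^{2^{\mathrm{poly}(m,k,1/\varepsilon)}}(b\log n)^{\mathrm{poly}(m)}$, we have $|\mathcal W|\le\Psi$, and the running time is $\Psi\cdot(n+T_f)$.*

In particular, $x^*$ is a $(1+\varepsilon)$-approximation. The proof has three steps, in which we assume $\varepsilon\le1/8$.

**Step 1: Merging partial solutions**

For a sequence $x_1,\dots,x_N\in\mathbb R^m$, put $x_{st}=(1+\frac\varepsilon2)x_s-\frac\varepsilon2x_t$. A *candidate* is a point that is the only common point of at most $m$ flats, each of which is the affine hull of at most $m$ of the points $x_{st}$. There are at most $N^{2m^2}$ candidates.

**Lemma 12** (main lemma)**.** *There is $\delta=2^{-2^{\mathrm{poly}(m,k,1/\varepsilon)}}$ such that every sequence $x_1,\dots,x_N\in\mathbb R^m$ has a candidate $x^*$ with the following property. For every affine instance, and all sets $Z_1,\dots,Z_N\subseteq[n]$ such that each $i$ belongs to at most $\delta N$ of them,*
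$$f(\varphi(x^*))\le(1+4\varepsilon)\max_t f\big(\varphi(x_t)_{-Z_t}\big).$$

*Proof.* Let $k'=k\lceil c_0(2km/\varepsilon)^2\rceil$, $H=H(m,k',\varepsilon)$ and $\delta=\varepsilon/(2H)$.

For nonempty $S\subseteq[N]$, let $X_S=\{x_s:s\in S\}$ and $K_S=\mathrm{conv}\{x_{st}:s,t\in S\}$. In every direction, the thinnest slab containing $K_S$ is the $(1+\varepsilon)$-expansion of the thinnest slab containing $X_S$. This has two consequences.

- The $(1+\varepsilon)$-expansion of any slab containing $X_S$ contains $K_S$.
- Since $K_S$ is a polytope, there is a finite set $\Sigma_S$ of slabs containing $X_S$ such that $K_S=\bigcap_{\sigma\in\Sigma_S}(1+\varepsilon)\sigma$.

Call a tuple $(S_1,\dots,S_{k'})$ of nonempty sets *heavy* if its union misses fewer than $N/H$ indices. We first find a candidate $x^*$ such that
$$x^*\in K_{S_1}\cup\dots\cup K_{S_{k'}}\quad\text{for every heavy tuple.}\tag{2}$$
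Let $\mathcal C$ consist of all clauses in $\Sigma_{S_1}\times\dots\times\Sigma_{S_{k'}}$, over all heavy tuples. Any $H$ of these clauses are satisfied by a common point $x_t$. By Lemma 9, some point satisfies $(1+\varepsilon)\mathcal C$. This point has property (2): otherwise we could choose from each $\Sigma_{S_i}$ a slab whose expansion misses it.

Consider all the polytopes $K_S$ that contain this point; $K_{[N]}$ is one of them. Let $x^*$ be a vertex of their intersection. Then $x^*$ also satisfies (2). For each of these polytopes, take the affine hull of its smallest face containing $x^*$. These hulls meet only in $x^*$, since otherwise a short segment centered at $x^*$ would lie in all the polytopes. At most $m$ of the hulls, each of dimension less than $m$, already meet only in $x^*$. Hence $x^*$ is a candidate.

Now fix an affine instance and the sets $Z_t$. Let $\Lambda=\max_tf(\varphi(x_t)_{-Z_t})$ and $V=f(\varphi(x^*))$, and suppose that $V>(1+4\varepsilon)\Lambda$. Choose $w\in\Omega$ with $\langle w,\varphi(x^*)\rangle=V$, and define a distribution on $[n]$ by $\pi_i=w_i\varphi_i(x^*)/V$.

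Let $g_{il}$ maximize $|g(x^*)|$ over $g\in G_{il}$. Say that a point $x$ *improves* $i$ if
$$(1+\varepsilon)|g_{il}(x)|<|g_{il}(x^*)|\quad\text{for some }l.$$
If $x$ does not improve $i$, then $\varphi_i(x^*)\le(1+\varepsilon)\varphi_i(x)$. So, for each $t$, the indices outside $Z_t$ that $x_t$ does not improve have $\pi$-measure at most $(1+\varepsilon)\Lambda/V<1-2\varepsilon$.

The average of $\pi(Z_t)$ is at most $\delta$. Hence $\pi(Z_t)\le\varepsilon$ for all but at most $N/(2H)$ values of $t$. For each such $t$, the point $x_t$ improves a set of measure greater than $\varepsilon$.

By Lemma 7, the ranges $\{i:x\text{ improves }i\}$ have an $\varepsilon$-net $I$ of size at most $k'/k$. Therefore the nonempty sets among
$$S_{il}=\{t:(1+\varepsilon)|g_{il}(x_t)|<|g_{il}(x^*)|\}\qquad(i\in I,\ l\in[k]),$$
repeated if necessary, form a heavy tuple. But the slab $(g_{il},\max_{t\in S_{il}}|g_{il}(x_t)|)$ contains $X_{S_{il}}$, and its $(1+\varepsilon)$-expansion misses $x^*$. So $x^*$ lies in no $K_{S_{il}}$, which contradicts (2). $\square$

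**Step 2: Finding one partial solution**

The next lemma is a cutting argument. We make the unknown optimal cost an extra coordinate, so that no estimate of it is needed.

**Lemma 13.** *Given a distribution $\pi$ on $[n]$ and $\eta\in(0,1)$, one can compute a list of pairs $(x,Z)$ with $\pi(Z)\le\eta$ such that, for every $x^\circ\in\mathbb R^m$, some pair in the list satisfies*
$$\varphi_i(x)\le(1+\varepsilon)\varphi_i(x^\circ)+\frac{\varepsilon f(\varphi(x^\circ))}{na_i}\qquad\text{for all }i\notin Z.\tag{3}$$
*The length of the list, and the running time divided by $n$, are at most $\big(\frac{mb\log n}{\varepsilon\eta}\big)^{\mathrm{poly}(m)}$.*

*Proof.* We work in $\mathbb R^M$, where $M=m+2$, with coordinates $(x,\tau,\lambda)$. For $g(x)=\langle\theta,x\rangle+\beta$, let $\hat g=\langle\theta,x\rangle+\beta\tau$. Let $R$ consist of the numbers $(\varepsilon/n)(1+\varepsilon)^s$ for $s=0,1,\dots$, up to the first one that is at least $1$. Give index $i$ the linear forms
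$$\pm a_i\hat g-\rho\lambda\qquad\Big(g\in\textstyle\bigcup_lG_{il},\ \rho\in R\Big).$$
Repeat forms so that each index has exactly $B=2b|R|$ of them, and give each the weight $\pi_i/B$.

Use Lemma 7 to compute an $\eta/(BM^2)$-net $\mathcal N$ for the ranges $\{\ell:\ell(y)>0>\ell(y')\}$, where $y,y'\in\mathbb R^M$. Add the $M$ coordinate forms to $\mathcal N$. For every line that is an intersection of $M-1$ kernels of forms in $\mathcal N$, choose a *generator* on each of its two rays.

A *frame* is a set $Y$ of at most $M$ generators such that no form in $\mathcal N$ takes both a positive and a negative value on $Y$, both $\tau$ and $\lambda$ are nonnegative on $Y$, and $\tau$ is positive somewhere on $Y$. For each frame, take the generator $(x,\tau,\lambda)\in Y$ with $\tau>0$ that minimizes $\lambda/\tau$. Output $(x/\tau,Z)$, where $Z$ is the set of indices having a form that takes both signs on $Y$.

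Apply the net property to each ordered pair of generators in $Y$. It shows that the forms taking both signs have total weight at most $\eta/B$. Hence $\pi(Z)\le\eta$. The number of frames is $|\mathcal N|^{O(M^2)}$, which gives the bounds on length and time.

Given $x^\circ$, let $\Lambda=f(\varphi(x^\circ))$ and $y^\circ=(x^\circ,1,\Lambda)$. In the arrangement defined by $\mathcal N$, the closure of the face containing $y^\circ$ is a pointed cone. By Carathéodory's theorem, $y^\circ$ is a combination with positive coefficients of at most $M$ generators in this cone. They form a frame $Y$, and its chosen generator $(x,\tau,\lambda)$ satisfies $\lambda/\tau\le\Lambda$.

Let $i\notin Z$, and let $l$ attain the minimum in $\varphi_i(x^\circ)$. By (1), there is a least $\rho\in R$ with $a_i\varphi_i(x^\circ)\le\rho\Lambda$. It satisfies
$$\rho\Lambda\le(1+\varepsilon)a_i\varphi_i(x^\circ)+\varepsilon\Lambda/n.$$
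For $g\in G_{il}$, the forms $\pm a_i\hat g-\rho\lambda$ are nonpositive at $y^\circ$ and do not take both signs on $Y$. So they are nonpositive on all of $Y$. This gives $a_i\varphi_i(x/\tau)\le\rho\lambda/\tau\le\rho\Lambda$, which proves (3). $\square$

**Step 3: Reweighting**

*Proof of Theorem 11.* Take $\delta$ from Lemma 12, and let $\eta=\delta/4$ and $N=\lceil2\delta^{-1}\log n\rceil$. Start with weight $1$ on every index. In round $t=1,\dots,N$, do the following.

1. Apply Lemma 13 to the normalized weights.
2. For every pair $(x,Z)$ in the list, call the oracle on $\varphi(x)_{-Z}$ and add the answer to $\mathcal W$.
3. Let $(x_t,Z_t)$ be the pair minimizing $f(\varphi(x)_{-Z})$, and double the weights in $Z_t$.

At the end, return the candidate $x^*$ of $x_1,\dots,x_N$ with the smallest cost.

The final total weight is at most $n(1+\eta)^N\le n2^{2\eta N}$. So each index lies in at most $\log n+\delta N/2\le\delta N$ of the sets $Z_t$, and Lemma 12 applies.

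Fix $x^\circ$ and a round $t$. Let $(x,Z)$ be a pair of this round that satisfies (3), and let $w\in\mathcal W$ be the oracle's answer for it. By (1) and (3),
$$f(\varphi(x_t)_{-Z_t})\le\langle w,\varphi(x)_{-Z}\rangle\le\langle w,\varphi(x^\circ)\rangle+2\varepsilon f(\varphi(x^\circ)).$$
Lemma 12 now gives $f(\varphi(x^*))\le\max_{w\in\mathcal W}\langle w,\varphi(x^\circ)\rangle+7\varepsilon f(\varphi(x^\circ))$. Rescaling $\varepsilon$ gives the stated guarantee. The bounds on $|\mathcal W|$ and on the time follow from Lemma 13 and the number of candidates. $\square$

## 4 Projective Clustering in Arbitrary Dimension

In this section, $\mathrm{poly}$ means $\mathrm{poly}(j,k,1/\varepsilon)$, and $\Phi$ denotes any quantity bounded by $2^{2^{\mathrm{poly}}}(\log n)^{\mathrm{poly}}$. A product of $\mathrm{poly}$ such quantities is again of this form. Let $J=k(j+1)$, so that the linear span of a solution has dimension at most $J$. We write $\Pi_W$ for the orthogonal projection onto a linear subspace $W$.

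### 4.1 Flats inside a given subspace

**Lemma 14.** *Let $W$ be a linear subspace of dimension $D\le\mathrm{poly}$. In time $\Phi\cdot(nd+T_f)$ one can compute a solution $F$ and a list $\mathcal W\subseteq\Omega$ of length $\Phi$ such that, for every solution $F'\subseteq W$,*
$$f(\mathbf d(F))\le\max_{w\in\mathcal W}\langle w,\mathbf d(F')\rangle+\varepsilon f(\mathbf d(F')).$$

*Proof.* Let $\xi=\varepsilon/7$, and fix orthonormal coordinates in $W$. Let $\mathcal L$ be the family of spans of at most $j$ vectors from the grid of spacing $\xi/(8D)$ in $[-1,1]^D$. Rounding an orthonormal basis to this grid shows that every linear subspace of $W$ of dimension at most $j$ has the form $\{u+Xu:u\in L\}$. Here $L\in\mathcal L$, and $X:L\to W\cap L^\perp$ is linear with $\|X\|\le\xi$.

Fix $L\in\mathcal L$. Any linear map $X:L\to W\cap L^\perp$ and any $c\in W\cap L^\perp$ define a flat $A(X,c)=\{u+Xu+c:u\in L\}$. Write $p_i=u_i+v_i+q_i$ with $u_i\in L$, $v_i\in W\cap L^\perp$ and $q_i\perp W$. The vector
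$$r_i(X,c)=\big(v_i-Xu_i-c,\ \|q_i\|\big)$$
is affine in $(X,c)$. Taking $u=u_i$ shows that $\mathrm d(p_i,A(X,c))\le\|r_i(X,c)\|$.

Conversely, suppose that the nearest point of the flat has $u=u_i+e$. Both $e$ and $r_i(X,c)-(Xe,0)$ have length at most $\mathrm d(p_i,A(X,c))$. Hence $\|r_i(X,c)\|\le(1+\xi)\,\mathrm d(p_i,A(X,c))$ whenever $\|X\|\le\xi$.

Choose a set $\Theta$ of $(2D/\xi)^{O(D)}$ vectors such that $\|r\|\le\max_{\theta\in\Theta}|\langle\theta,r\rangle|\le(1+\xi)\|r\|$ for all $r$. Each tuple $(L_1,\dots,L_k)\in\mathcal L^k$ now gives an affine instance. Its variable is $x=(X_l,c_l)_{l\in[k]}$, and $G_{il}=\{\langle\theta,r_i(X_l,c_l)\rangle:\theta\in\Theta\}$. It has $m\le JD$ and $b\le2^{\mathrm{poly}}$.

The solution described by $x$ has distance vector at most $\varphi(x)$. Moreover, every solution $F'\subseteq W$ is described, in one of these instances, by a point $x^\circ$ with $\varphi(x^\circ)\le(1+\xi)^2\mathbf d(F')$. Apply Theorem 11 with accuracy $\xi$ to all $2^{\mathrm{poly}}$ instances. Return the best solution and the union of the lists. Since $(1+\xi)^3\le1+\varepsilon$, the lemma follows. $\square$

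### 4.2 Growing the subspace

We use Liberty's deterministic Frequent Directions sketch [17]. Given $A\in\mathbb R^{n\times d}$ and $\ell$, it computes in time $O(nd\ell)$ a matrix $B\in\mathbb R^{\ell\times d}$ with
$$0\preceq A^TA-B^TB\preceq\tfrac2\ell\|A\|_F^2\,I.$$

**Lemma 15.** *Let $W_0$ be a linear subspace of dimension at most $J$. Let $u_i=\mathrm d(p_i,W_0)$ and $U=f(u)$. In time $\Phi\cdot(nd+T_f)$ one can compute a solution of cost at most $(1+\varepsilon)\mathrm{OPT}+\varepsilon U$.*

*Proof.* Let $\xi=\varepsilon/3$, $s=\lceil2J/\xi^4\rceil$ and $\ell=2s$. We build a tree of subspaces, of depth $s$ and with root $W_0$.

At a node $W$, run Lemma 14 with accuracy $\xi$ to get a solution and a list $\mathcal W$. Put $q_i=p_i-\Pi_Wp_i$. For each $w\in\mathcal W$, consider
$$M_w=\sum_{i:\,q_i\ne0}\frac{w_i}{\|q_i\|}\,q_iq_i^T,\qquad\operatorname{tr}M_w=\sum_iw_i\|q_i\|\le U.$$
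Apply the sketch to the matrix with rows $\sqrt{w_i/\|q_i\|}\,q_i^T$, and let $E_w$ be the row space of its output $B$. Since $B^TB\preceq M_w$, we have $E_w\perp W$ and $B^TB\preceq U\,\Pi_{E_w}$. Therefore
$$M_w\preceq U\,\Pi_{E_w}+\frac{\xi^4U}{2J}\,I.\tag{4}$$
The children of $W$ are the subspaces $W+E_w$ for $w\in\mathcal W$. We return the best solution found at any node. All the subspaces have dimension at most $J+s\ell$, and the tree has $\Phi$ nodes. This gives the time bound.

For the analysis, fix any solution $F^\circ$, and let $r=\mathbf d(F^\circ)$ and $V=f(r)$. Let $R$ be the projection of $\operatorname{span}F^\circ$ onto $W_0^\perp$, so that $\dim R\le J$. At a node $W$, put $\beta_i=\|\Pi_Rq_i\|$ and $F'=\Pi_WF^\circ$. Then $F'$ is a solution contained in $W$.

Let $y$ be the point of $F^\circ$ nearest to $p_i$. Since $p_i-\Pi_Wy=\Pi_W(p_i-y)+q_i$, we have $\mathrm d(p_i,F')\le r_i+u_i$. Thus $f(\mathbf d(F'))\le V+U$. More precisely,
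$$\mathrm d(p_i,F')^2\le r_i^2-\|q_i-\Pi_{W^\perp}y\|^2+\|q_i\|^2\le r_i^2+2\langle q_i,y\rangle.$$
The projection of $y$ onto $W_0^\perp$ lies in $R$ and has length at most $u_i+r_i$. As $q_i\perp W_0$, it follows that $\langle q_i,y\rangle\le\beta_i(u_i+r_i)$. Hence
$$\mathrm d(p_i,F')\le r_i+\beta_i+\sqrt{2\beta_iu_i}\le r_i+\xi u_i+\beta_i/\xi.\tag{5}$$

*Case 1: $\langle w,\beta\rangle\le\xi^2U$ for all $w\in\mathcal W$.* By Lemma 14 and (5), the solution found at $W$ costs at most
$$V+2\xi U+\xi(V+U)\le(1+\varepsilon)V+\varepsilon U.$$

*Case 2: $\langle w,\beta\rangle>\xi^2U$ for some $w\in\mathcal W$.* By the Cauchy–Schwarz inequality,
$$\xi^4U^2<\Big(\sum_iw_i\|q_i\|\Big)\Big(\sum_{i:\,q_i\ne0}\frac{w_i\beta_i^2}{\|q_i\|}\Big)\le U\operatorname{tr}(\Pi_RM_w).$$
Together with (4), this gives $\operatorname{tr}(\Pi_R\Pi_{E_w})>\xi^4/2$. So the potential $\operatorname{tr}(\Pi_R\Pi_W)$ grows by more than $\xi^4/2$ when we pass to the child $W+E_w$.

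The potential always lies in $[0,J]$. Following these children from the root, we therefore reach Case 1 in fewer than $s$ steps. Since $F^\circ$ was arbitrary, the lemma follows. $\square$

### 4.3 The approximation scheme

We obtain a starting subspace from the classical analysis of Gram–Schmidt orthogonalization with pivoting.

**Lemma 16.** *In time $O(ndJ)$ one can find a linear subspace $W_0$ of dimension at most $J$ with $f\big((\mathrm d(p_i,W_0))_i\big)\le n2^{J+1}\mathrm{OPT}$.*

*Proof.* Among the vectors $a_ip_i$, choose $v_1,\dots,v_{J+1}$ in turn, so that $v_t$ has the largest distance $h_t$ from the span of its predecessors. The numbers $h_t$ are nonincreasing. Let $W_0=\operatorname{span}(v_1,\dots,v_J)$. By (1), it suffices to show that $h_{J+1}\le2^{J+1}V$ whenever some solution has cost $V$. We may assume $h_{J+1}>0$.

By (1), all the $v_t$ are within distance $V$ of the span of that solution. Their projections onto the span are linearly dependent. So there is $\lambda$ with $\|\lambda\|_1=1$ and $\|\sum_t\lambda_tv_t\|\le V$. Taking the inner product with the $t$-th Gram–Schmidt vector gives
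$$|\lambda_t|\le\sum_{t'>t}|\lambda_{t'}|+V/h_{J+1}.$$
Backward induction on $t$ yields $1=\|\lambda\|_1\le2^{J+1}V/h_{J+1}$. $\square$

*Proof of Theorem 3.* Start from the subspace of Lemma 16. Apply Lemma 15 repeatedly with accuracy $\varepsilon/4$, each time replacing $W_0$ by the span of the solution just found. The new value of $U$ is at most the cost of that solution. After $t$ rounds the cost is therefore at most
$$\Big(\frac{1+\varepsilon/4}{1-\varepsilon/4}+(\varepsilon/4)^t\,n2^{J+1}\Big)\mathrm{OPT}.$$
This is at most $(1+\varepsilon)\mathrm{OPT}$ for some $t=O(J+\log n)$. $\square$

## 5 Lower Bounds

We prove Theorem 5 through an intermediate problem. In a *prefix formula*, the variables range over infinite binary words. A literal $(a,u)$ states that variable $a$ begins with the finite word $u$. The formula is a conjunction of disjunctions, and the literals within one disjunction involve distinct variables.

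### 5.1 Prefix formulas with few variables

**Lemma 17.** *For every fixed $q$, a 3-CNF formula on $\nu$ variables can be turned into an equisatisfiable prefix formula on $O(q\log\nu)$ variables in time $2^{O(\nu/q)}\mathrm{poly}(\nu)$. The constant in the exponent is absolute.*

*Proof.* Let $L=2^s$ be the least power of two with $qL\ge\nu$. We first build a gadget that stores a string $\sigma\in\{0,1\}^L$ in $6(s+1)$ variables.

For each level $l\in\{0,\dots,s\}$ and each sign $\pm$ there are three variables. Let $\tau$ be a string whose length is a multiple of $2^l$. Cut it into blocks of length $2^l$, and read these as integers $\beta_1,\beta_2,\dots$ below $b_l=2^{2^l}$. Define
$$E_l^+(\tau)=0^{\beta_1}1\,0^{\beta_2}1\cdots,\qquad E_l^-(\tau)=0^{b_l-1-\beta_1}1\,0^{b_l-1-\beta_2}1\cdots.$$
The *honest assignment* for $\sigma$ gives each variable of type $(l,\pm)$ the word $E_l^\pm(\sigma)000\cdots$. A set of literals *covers* $\sigma$ if one of them is true under this assignment. Let $[\tau]$ denote the set of strings in $\{0,1\}^L$ that extend $\tau$.

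For a block $\beta$ and a variable of type $(l,\pm)$, let $\mathrm{In}(\tau,\beta)$ be the literal with the word $E_l^\pm(\tau\beta)$. Let $\mathrm{Out}(\tau,\beta)$ be the same literal with its last bit changed to $0$. The two cannot both be true. The literal $\mathrm{In}(\tau,\beta)$ covers $[\tau\beta]$. A pair of literals $\mathrm{Out}(\tau,\beta)$, one of each sign, covers $[\tau]\setminus[\tau\beta]$.

Fix an arbitrary assignment. Call $(\tau,\beta)$ *tracked at level $l$* if all six variables of that level satisfy $\mathrm{In}(\tau,\beta)$.

*Claim.* For every $l$, and every $\tau$ with $|\tau|<L$ and $2^l$ dividing $|\tau|$, one of the following holds.

(i) Some $(\tau,\beta)$ is tracked at level $l$.

(ii) The set $[\tau]$ is covered by false literals on distinct variables of level at most $l$, of which at most two have level $l$.

Let $l=0$, and suppose that (i) fails. Each of $\mathrm{In}(\tau,0)$ and $\mathrm{In}(\tau,1)$ is false for some variable, and every variable falsifies at least one of them. So they are false for two distinct variables, and (ii) holds.

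Now we pass from $l$ to $l+1$. If (ii) holds for $l$ and $\tau$, we are done. Otherwise some $(\tau,\beta_1)$ is tracked at level $l$. If (ii) holds for $l$ and $\tau\beta_1$, we add a pair $\mathrm{Out}(\tau,\beta_1)$ on unused variables of level $l$, and we are done. Otherwise some $(\tau\beta_1,\beta_2)$ is tracked at level $l$. If $(\tau,\beta_1\beta_2)$ is tracked at level $l+1$, then (i) holds. If not, take a false literal $\mathrm{In}(\tau,\beta_1\beta_2)$ of level $l+1$, together with the pairs $\mathrm{Out}(\tau,\beta_1)$ and $\mathrm{Out}(\tau\beta_1,\beta_2)$ on four variables of level $l$. This gives (ii) and proves the claim.

Apply the claim with $l=s$ and empty $\tau$. In case (i), take the corresponding pair of Out literals. In either case we obtain a false disjunction $C$ that covers all strings except at most one. Label $C$ by a string $\sigma(C)$ such that $C$ covers every other string.

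Let $\mathcal D$ consist of all disjunctions obtainable from this recursion, over all choices of cases, blocks and variables. For a given $\tau$, the number $N_l$ of possibilities in (ii) satisfies $N_{l+1}=O(b_lN_l+b_l^2)$. Hence $N_l\le2^{O(l+1)}b_l$. So $\mathcal D$ has size $2^{O(L)}$ and can be listed in time $2^{O(L)}$.

Finally, split the Boolean variables into $q$ groups of size $L$, padding if necessary, and use one gadget per group. A Boolean clause involves $r\le3$ groups. For all $C_1,\dots,C_r\in\mathcal D$ on these gadgets whose labels falsify the clause, include the disjunction $C_1\vee\dots\vee C_r$.

Given a satisfying Boolean assignment, use the honest assignments. In every included disjunction, some label differs from the stored string, so the disjunction is true. Conversely, any assignment falsifies a member of $\mathcal D$ in each gadget. If it satisfies the prefix formula, then the labels of these members satisfy every Boolean clause. $\square$

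With $K=O(q\log\nu)$ variables and $q$ fixed, we have $2^{2^{o(K)}}=2^{\nu^{o(1)}}$. An algorithm deciding prefix formulas in time $2^{2^{o(K)}}|I|^{O(1)}$ would therefore solve 3-SAT in time $2^{O(\nu/q)}$ for every $q$, contradicting ETH. It remains to give polynomial reductions with $k=O(K)$.

### 5.2 From words to flats

For an integer $\Gamma\ge2$, put $B=8\Gamma$. For a word $u$, let $c_u=\sum_iu_iB^{-i}$, and for a finite word let $\rho_u=2B^{-|u|-1}$.

**Observation 18.** *If the prefix formula is satisfiable, then there is $x\in[0,1]^K$ such that every disjunction has a literal $(a,u)$ with $|x_a-c_u|\le\rho_u$. If some $x\in\mathbb R^K$ has this property with $\Gamma\rho_u$ in place of $\rho_u$, then the formula is satisfiable.*

*Proof.* For the first statement, replace each infinite word $v$ by $c_v$. For the second, suppose that $u$ and $u'$ first differ at position $i$. Then $|c_u-c_{u'}|>B^{-i}/2\ge\Gamma(\rho_u+\rho_{u'})$. So all words $u$ with $|x_a-c_u|\le\Gamma\rho_u$ are prefixes of one word. $\square$

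In both reductions, $M$ is a sufficiently large integer of polynomial bit length.

*Proof of Theorem 5(a).* Let $\Gamma=2$ and $k=K+1$. The cost is the largest weighted sum of distances over the following groups.

1. Each point $(0,iM)$, for $i\in[K+2]$, forms a group by itself with weight $M$.
2. Each *anchor* $(iM,20a)$, for $i\in[K+1]$ and $a\in[K]$, forms a group by itself with weight $1$.
3. Each disjunction with $t$ literals forms a group. A literal $(a,u)$ contributes the point $(2\rho_u,\,20a+c_u)$ with weight $1/\big(2\rho_u(t-\frac12)\big)$.

Suppose that the formula is satisfiable. Take the vertical axis and the horizontal lines at heights $20a+x_a$. Every literal point is within $2\rho_u$ of the axis, and one point in each disjunction is within $\rho_u$ of a horizontal line. So the cost is at most $1$.

Conversely, suppose that some $k$ lines have cost at most $1+\frac1{4k}$. One line passes within $2/M$ of two points of the first kind. It stays within $O(K/M)$ of the vertical axis at heights in $[0,M]$, and it is far from all anchors. The other $K$ lines must pass within distance $2$ of all $K(K+1)$ anchors.

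A line that is near anchors in two columns has slope $O(K/M)$. It is then near at most one anchor per column, with a vertical gap of at most $3$. Any other line is near at most $K$ anchors. By counting, each of the $K$ lines is near exactly one anchor in every column, and no anchor is shared.

The row numbers visited by one line have second differences of absolute value at most $12/20$. They therefore form an arithmetic progression with $K+1$ terms in $[K]$, which must be constant. So each row $a$ has its own line, with slope $O(1/M)$ and intercept $20a+x_a$, where $|x_a|\le9$.

If $|x_a-c_u|>2\rho_u$, then the point of the literal $(a,u)$ has distance at least $2\rho_u-O(K/M)>2\rho_u(1-\frac1{4K})$ from all the lines. If this held for all $t\le K$ literals of a disjunction, its group would cost more than $(t-\frac14)/(t-\frac12)>1+\frac1{4k}$. By Observation 18, the formula is satisfiable. $\square$

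*Proof of Theorem 5(b).* Let $k=K$, and view $\mathbb R^{2K}$ as $K$ blocks of two coordinates. Let $G_a$ be the subspace on which block $a$ vanishes. We use two kinds of points.

1. In each $G_a$, place the *anchors* $M(i,i^2,\dots,i^{2K-2})$ for $i\in[2K^2]$.
2. For each disjunction and each integer $e\in\{2,\dots,K+2\}$, place a *test point*. Its block $a$ is $(1,c_u)/\rho_u$ if the disjunction contains a literal $(a,u)$. Otherwise its block $a$ is $(1,e)/\rho_0$, where $\rho_0=1/(4\Gamma)$.

The number $n$ of points does not depend on $\Gamma$. Put
$$A=2^n,\qquad\kappa=2K(1+2K^2)^{2K},\qquad A'=(\kappa+2)A,\qquad\Gamma=3(K+3)A'.$$

Suppose that the formula is satisfiable. For each $a$, take the hyperplane on which block $a$ is a multiple of $(1,x_a)$. It contains $G_a$, and every test point is within distance $1$ of one of these hyperplanes.

Conversely, suppose that $K$ hyperplanes pass within distance $A$ of all the points. For each $a$, one of them is within $A$ of at least $2K$ anchors in $G_a$. Write it as $H_a=\{z:\langle\theta,z\rangle=b\}$ with $\|\theta\|=1$. By Lagrange interpolation, $|b|\le\kappa A$, and the coordinates of $\theta$ outside block $a$ have absolute value at most $\kappa A/M$. For large $M$, the hyperplanes $H_a$ are therefore distinct, and block $a$ of $\theta$ is a pair $(\alpha,\beta)$ with $|\alpha|+|\beta|\ge\frac12$. Put $x_a=-\alpha/\beta$, or $x_a=0$ if $\beta=0$.

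Suppose that a test point whose block $a$ is $(1,c)/\rho$ lies within $A$ of $H_a$. For large $M$, this gives $|\alpha+\beta c|\le A'\rho\le\frac18$. Since $0\le c\le K+2$, we get $|\beta|\ge\frac1{3(K+3)}$. Hence $|x_a-c|\le\Gamma\rho$.

One of the $K+1$ values of $e$ is at distance greater than $\Gamma\rho_0=\frac14$ from every $x_a$. The test points with this value of $e$ show that every disjunction has a literal $(a,u)$ with $|x_a-c_u|\le\Gamma\rho_u$. By Observation 18, the formula is satisfiable. $\square$

## Appendix A: Proof of Lemma 9

We show by induction on $m$ that there is an integer $h_m$ with the following property: if every subfamily of at most $h_m$ clauses of $\mathcal C$ is satisfiable, then so is $(1+\varepsilon)^m\mathcal C$. Replacing $\varepsilon$ by $\varepsilon/(2m)$ then gives the lemma.

We can take $h_0=1$. For $m\ge1$, let $h=h_{m-1}$ and define
$$\gamma=\frac{\varepsilon}{4m},\qquad D=(6kh)^m\Big\lceil\log_{1+\gamma}\Big(1+\frac2\varepsilon\Big)\Big\rceil,\qquad S_0=1,\qquad S_t=(2DS_{t-1})^{m+1},$$
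$$N=S_k+1,\qquad\eta=\frac1{2mhN^{m+1}},\qquad h_m=\lceil c_0(2km/\eta)^2\rceil.$$
Since $\log S_k\le(2m+2)^k\log(2D)$, we have $\log h_m\le(2m)^{O(k)}\big(\log h_{m-1}+\log(2/\varepsilon)\big)$. This gives the stated bound.

Suppose that every subfamily of at most $h_m$ clauses is satisfiable, but $(1+\varepsilon)^m\mathcal C$ is not. For every set $Z$ of between $1$ and $m$ points, fix a nonconstant affine function $g_Z$ that vanishes on $Z$. Apply the induction hypothesis to $(1+\varepsilon)\mathcal C$ on the hyperplane $\{g_Z=0\}$. We obtain a subfamily $\mathcal C_Z\subseteq\mathcal C$ of at most $h$ clauses such that
$$\text{no point with }g_Z=0\text{ satisfies }(1+\varepsilon)\mathcal C_Z.\tag{6}$$

**Step 1: A set of near-solutions.** Given any distribution on $\mathcal C$, take an $\eta$-net for the ranges $\{C:x\text{ violates }C\}$. By Lemma 7 it can be chosen with at most $h_m$ clauses, so some point satisfies it. That point violates a set of measure at most $\eta$. There are finitely many violation patterns, so the minimax theorem gives a distribution on $\mathbb R^m$ under which each clause is violated with probability at most $\eta$.

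Draw $N$ independent points from this distribution. If $Z$ consists of between $1$ and $m$ of the draws, then any other draw violates $\mathcal C_Z$ with probability at most $h\eta$. There are at most $mN^{m+1}$ such events, so there is an outcome in which none of them occurs. By (6), its points are distinct. They form a set $X$ of size $N$ such that
$$\text{for all }Z\subseteq X\text{ with }1\le|Z|\le m,\text{ every point of }X\setminus Z\text{ satisfies }\mathcal C_Z.\tag{7}$$

**Step 2: Few scales.** Fix $Z$ as in (7). Group the points of $X\setminus Z$ according to which slabs of $\mathcal C_Z$ contain them. There are at most $(6kh)^m$ groups.

Let $x$ and $x'$ lie in one group. For $-1\le t\le\varepsilon/2$ we have $|1+t|+|t|\le1+\varepsilon$, so the point $(1+t)x-tx'$ satisfies $(1+\varepsilon)\mathcal C_Z$. By (6), $g_Z$ does not vanish there. It follows that $g_Z(x)$ and $g_Z(x')$ are nonzero, have the same sign, and have ratio less than $1+2/\varepsilon$.

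We can therefore partition $X\setminus Z$ into at most $D$ sets, called *$Z$-classes*, on each of which some multiple of $g_Z$ takes values in $[1,1+\gamma]$.

**Step 3: Nested classes.** Let $z_1,\dots,z_{m+1}\in X$ and $Z_i=\{z_1,\dots,z_i\}$. Let $Y_1\supseteq\dots\supseteq Y_m$ be sets such that $Y_i$ lies in a $Z_i$-class and contains $z_{i+1}$. We claim that if a slab $(g,r)$ contains $z_1,\dots,z_{m+1}$, then its $(1+\varepsilon)$-expansion contains $Y_m$.

Let $g_i$ be a multiple of $g_{Z_i}$ with values in $[1,1+\gamma]$ on $Y_i$. The values of $1,g_1,\dots,g_m$ at $z_1,\dots,z_{m+1}$ form a triangular matrix with nonzero diagonal. So we can write $g=\alpha_0+\sum_{i\ge1}\alpha_ig_i$. Put $A=\sum_{i\ge1}|\alpha_i|$. We have
$$g(z_{i+1})-g(z_i)=\alpha_ig_i(z_{i+1})+\sum_{1\le i'<i}\alpha_{i'}\big(g_{i'}(z_{i+1})-g_{i'}(z_i)\big).$$
Hence $|\alpha_i|\le2r+\gamma A$, and summing over $i$ gives $A\le4mr$. For $y\in Y_m$ we conclude that $|g(y)-g(z_{m+1})|\le\gamma A\le\varepsilon r$, as claimed.

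**Step 4: A small core.** Call $Q\subseteq Y$ a *$t$-core* of $Y$ if, whenever $t$ slabs cover $Q$, their $(1+\varepsilon)$-expansions cover $Y$. We show by induction on $t$ that every nonempty $Y\subseteq X$ has a $t$-core of size at most $S_t$. For $t=0$, any single point will do.

For $t\ge1$ we build a tree of depth at most $m$, following the idea of [9]. A node at depth $i$ holds a set $Y_i$ and a set $Z_i$ of $i$ pivots. The root holds $Y$ and no pivots. At each node, choose a $(t-1)$-core of $Y_i$ of size at most $S_{t-1}$. If $i<m$, create a child for every point $z$ of this core and every $(Z_i\cup\{z\})$-class that meets $Y_i$. The child holds the intersection of $Y_i$ with that class, and the pivots $Z_i\cup\{z\}$. Let $Q$ be the union of all the chosen cores. Then
$$|Q|\le(m+1)(DS_{t-1})^mS_{t-1}\le S_t.$$

Let slabs $\sigma_1,\dots,\sigma_t$ cover $Q$, and let $y\in Y\setminus Q$. Walk down from the root, keeping $y\in Y_i$ and $Z_i\subseteq\sigma_t$. If $\sigma_t$ misses the core at the current node, then the other $t-1$ slabs cover that core, so their expansions cover $y$. Otherwise choose a point $z_{i+1}$ of the core that lies in $\sigma_t$. If $i<m$, move to the child for $z_{i+1}$ that contains $y$. If $i=m$, Step 3 gives $y\in(1+\varepsilon)\sigma_t$. So $Q$ is a $t$-core.

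**Step 5: The contradiction.** Let $Q$ be a $k$-core of $X$ of size at most $S_k<N$, and choose $x\in X\setminus Q$. By (6), $x$ violates $(1+\varepsilon)C$ for some $C\in\mathcal C_{\{x\}}$. By (7), the $k$ slabs of $C$ cover $Q$. Their expansions therefore cover $x$, which is a contradiction. $\square$
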